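\documentclass[11pt]{article}
\usepackage[totalwidth=480pt,totalheight=680pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\clm}{\mathcal{M}}
\newcommand{\cli}{\mathcal{I}}
\newcommand{\cls}{\mathcal{S}}
\newcommand{\clw}{\mathcal{W}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\dv}{\operatorname{div}_{\Phi}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{A Short Proof of the Large Deviation Principle from the Hydrodynamic Limit for the Ginzburg--Landau Model}
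\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Donsker--Varadhan large deviation principle for the conservative Ginzburg--Landau model, under the assumptions and in the direct limit topology of Banerjee, Budhiraja and Perlmutter. Local equilibrium is obtained in one step, on blocks of macroscopic size, by applying a time reversal inequality to an explicit vector field. This replaces the one-block and two-block estimates and the equivalence of ensembles. The rate function is then read off from the large deviations of the initial data and the noise. The upper bound, the lower bound and the compactness of level sets follow together, and no perturbed or controlled dynamics is needed.
\end{abstract}

\section{Introduction and Notation}
Let $\phi\in C^2(\RR)$ be such that $\Phi(dx)\doteq e^{-\phi(x)}dx$ is a probability measure and
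\begin{equation}\label{eq:ass}
\int_\RR e^{c|x|}\,\Phi(dx)<\infty,\qquad \int_\RR e^{c|\phi'(x)|}\,\Phi(dx)<\infty\qquad\text{for all } c>0 .
\end{equation}
The Ginzburg--Landau model describes charges $X^N_1,\dots,X^N_N$, placed at the points $i/N$ of the circle $S=\RR/\mathbb{Z}$, that evolve for $0\le t\le T$ according to
\begin{equation}\label{eq:sde}
dX^N_i=dZ^N_i-dZ^N_{i+1},\qquad
dZ^N_i=\frac{N^2}{2}\left[\phi'(X^N_{i-1})-\phi'(X^N_i)\right]dt+N\,dB_i .
\end{equation}
Indices are taken modulo $N$ and the $B_i$ are independent standard Brownian motions. As in \cite{BBP}, $X^N$ is the stationary solution whose law at each time is the product measure $\Phi^{\otimes N}$. We study the large deviations of the charge profile
\[
\mu^N(t,d\theta)\doteq\frac1N\sum_{i=1}^N X^N_i(t)\,\delta_{i/N}(d\theta).
\]

The law of large numbers for $\mu^N$ is due to Guo, Papanicolaou and Varadhan \cite{GPV}. Its main step replaces local averages of $\phi'(X^N_i)$ by a function of the local charge density. This is done first on microscopic blocks, using the equivalence of ensembles, and is then carried to macroscopic blocks by the two-block estimate. Other approaches to the law of large numbers are given in \cite{Yau,GOVW}. Donsker and Varadhan \cite{DV} proved the large deviation principle (see \cite{KOV} for the exclusion process). They used an eigenvalue bound to make the replacement superexponentially accurate, and obtained the lower bound from hydrodynamic limits of perturbed systems. Fathi \cite{Fathi} gave an approach through Gamma-convergence of gradient flow functionals. Banerjee, Budhiraja and Perlmutter \cite{BBP} gave a proof by stochastic control. They establish regularity, entropy and Dirichlet form bounds for the laws of controlled processes, and then apply the block estimates and several other lemmas of \cite{GPV}.

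Here we prove the main theorem of \cite{BBP} without using any result on hydrodynamic limits. There are two simplifications.

The first concerns the replacement. Let $A\psi\doteq\psi'-\phi'\psi$. A probability measure $\nu$ on $\RR$ is an exponential tilt of $\Phi$ as soon as
\begin{equation}\label{eq:D}
D_{\psi,\chi}(\nu)\doteq\lan\nu,A\psi\ran\lan\nu,\chi\ran-\lan\nu,\psi\ran\lan\nu,A\chi\ran
\end{equation}
vanishes for all $\psi,\chi\in C_c^2(\RR)$. When $\nu$ is the empirical distribution of the charges in a block, $D_{\psi,\chi}(\nu)^2$ is, up to a small error, the divergence of an explicit vector field that conserves the charge of the block. Time reversal bounds the exponential moments of such divergences. The computation (Lemma \ref{lem:block}) applies directly to blocks of $\eps N$ sites, so canonical measures and intermediate scales never appear.

The second concerns the large deviation argument. By exponential tightness, the profile and the noise jointly satisfy a large deviation principle along a subsequence. We show that every point of finite rate solves the hydrodynamic equation forced by the limiting noise. By uniqueness, such a point is determined by its initial value and its noise, whose joint rate is classical. This identifies the rate function. No change of measure, approximation by smooth paths, or existence theory for the equation is required.

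Several of the tools are well known. The forward--backward martingale decomposition, and its use for tightness, are due to Lyons and Zheng \cite{LZ}; the inequality we derive from it plays the role of the eigenvalue bound in \cite{DV}. The operator $A$ is the Stein operator of $\Phi$ \cite{SDHR}, and testing an identity of Stein type against the discrepancy itself is familiar from Chatterjee's work on concentration \cite{Cha}. Identifying subsequential rate functions is Puhalskii's method \cite{Puh}; see \cite{YS} for an application to mean-field systems. The total variation bound in Section \ref{sec:tight} is a version of \cite[Lemma 6.1]{GPV}, and Section \ref{sec:unique} is the usual $H^{-1}$ argument, as in \cite[Lemma 3.12]{BBP}. What we have not found elsewhere is the one-step replacement of Section \ref{sec:est}, and the proof that results from combining it with these tools. We use reversibility in an essential way, so the proof does not address the nonreversible extensions proposed in \cite{BBP}.

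\medskip
\noindent{\em Notation.} We write $\lan\nu,f\ran$ for $\int f\,d\nu$ and $\ind_E$ for the indicator of $E$. Let $Q\doteq[0,T]\times S$. Integrals over $Q$ are with respect to $dt\,d\theta$, and $\|\cdot\|_2$ is the norm of $L^2(Q)$. For a function $J$ on $S$,
\[
\nabla_NJ(\theta)\doteq N\left[J(\theta)-J(\theta-\tfrac1N)\right],\qquad
\Delta_NJ(\theta)\doteq N^2\left[J(\theta+\tfrac1N)-2J(\theta)+J(\theta-\tfrac1N)\right].
\]
We fix the real trigonometric orthonormal basis $\{e_k\}_{k\in\NN}$ of $L^2(S)$. A \emph{rate function} is a $[0,\infty]$-valued function $I$ with compact sublevel sets, and $I(E)\doteq\inf_EI$. A sequence $\{\zeta^N\}$ satisfies the large deviation principle (LDP) with rate function $I$ if, for closed $F$ and open $G$,
\[
\limsup_{N\to\infty}\frac1N\log\PP(\zeta^N\in F)\le-I(F),\qquad
\liminf_{N\to\infty}\frac1N\log\PP(\zeta^N\in G)\ge-I(G).
\]

\subsection{Topology on the Space of Paths}
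Let $\clm_S$ be the space of finite signed measures on $S$, and let $\clm_S^l$ consist of those with total variation at most $l$. Put $d_{BL}(\gamma,\gamma')\doteq\sup_f|\lan\gamma-\gamma',f\ran|$, where $f$ ranges over the functions whose supremum norm and Lipschitz constant are at most $1$. By the Banach--Alaoglu and Arzel\`a--Ascoli theorems, $\clm_S^l$ is weakly compact and $d_{BL}$ metrizes its weak topology. Define
\[
\Om^l\doteq C([0,T]:\clm_S^l),\qquad \Om\doteq\bigcup_{l\in\NN}\Om^l,\qquad
d_*(\mu,\mu')\doteq\sup_{0\le t\le T}d_{BL}(\mu(t),\mu'(t)).
\]
Each $(\Om^l,d_*)$ is complete and separable, so $(\Om,d_*)$ is a separable metric space. The theorem concerns the finer \emph{direct limit topology}, whose open sets are those that meet every $\Om^l$ in an open subset of $\Om^l$. The two topologies have the same Borel sets.

\subsection{Rate Function}
Let $\rho(\lambda)\doteq\log\int e^{\lambda x}\Phi(dx)$ and $h(x)\doteq\sup_\lambda\{\lambda x-\rho(\lambda)\}$. Since $\Phi$ has full support, $\rho'$ is an increasing diffeomorphism of $\RR$. Thus $h$ is smooth, convex and nonnegative, with $h'=(\rho')^{-1}$. The tilted measures $\Phi_\lambda(dx)\doteq e^{\lambda x-\rho(\lambda)}\Phi(dx)$ satisfy
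\begin{equation}\label{eq:tilt}
\lan\Phi_\lambda,\phi'\ran=\lambda=h'(\lan\Phi_\lambda,x\ran).
\end{equation}
The first equality holds because $e^{\lambda x-\phi(x)}$ and its derivative are integrable by \eqref{eq:ass}, so the derivative has integral zero.

For $\gamma\in\clm_S$, let $I_0(\gamma)\doteq\int_Sh(m)\,d\theta$ if $\gamma=m\,d\theta$, and $I_0(\gamma)\doteq\infty$ if $\gamma$ has no density. Let $\tilde\Om$ be the set of $\mu\in\Om$ such that $\mu(t)=m(t,\theta)d\theta$ for every $t$, the function $m(t,\cdot)$ is weakly differentiable for almost every $t$, and
\begin{equation}\label{eq:class}
\int_Qh(m)<\infty,\qquad\int_Q\left[\partial_\theta h'(m)\right]^2<\infty .
\end{equation}
For $u\in L^2(Q)$, let $\cls(u)$ be the set of $\mu\in\tilde\Om$ that solve $\partial_tm=\frac12\partial_\theta^2h'(m)-\partial_\theta u$, in the sense that
\begin{equation}\label{eq:pde}
\lan\mu(t)-\mu(0),J\ran=\frac12\int_0^t\!\int_SJ''h'(m)\,d\theta\,ds+\int_0^t\!\int_SJ'u\,d\theta\,ds
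\end{equation}
for all $t\in[0,T]$ and $J\in C^\infty(S)$. With $\inf\emptyset=\infty$, define
\begin{equation}\label{eq:rate}
I(\mu)\doteq I_0(\mu(0))+\inf\left\{\tfrac12\|u\|_2^2:\ \mu\in\cls(u)\right\},\qquad\mu\in\Om .
\end{equation}

\subsection{Statement of the Main Result}
\begin{thm}\label{thm:main}
Give $\Om$ the direct limit topology. Then $\{I\le L\}$ is compact for every $L<\infty$, and $\{\mu^N\}$ satisfies the LDP on $\Om$ with rate function $I$.
\end{thm}

\begin{rem}
This is \cite[Theorem 1.2]{BBP}, with weak differentiability understood for almost every $t$, as in Theorem 3.10(iv) there. In \cite{BBP} the term $I_0(\mu(0))$ is written as the infimum of the relative entropy
\[
R(\pi\|\Phi\otimes d\theta)=\int_SR(\pi_1(\cdot|\theta)\|\Phi)\,d\theta
\]
over the measures $\pi=\pi_1(dx|\theta)d\theta$ with conditional means $m(0,\theta)$. The two forms agree, because $R(\nu\|\Phi)=h(y)+R(\nu\|\Phi_{h'(y)})$ whenever $\nu$ has mean $y$, and $\Phi_{h'(y)}$ has mean $y$.
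\end{rem}

\noindent{\em Organization.} Section \ref{sec:main} deduces Theorem \ref{thm:main} from Theorem \ref{thm:char} and three lemmas. Section \ref{sec:char} derives Theorem \ref{thm:char} from three exponential estimates. These are proved in Section \ref{sec:est}, using the time reversal lemma of Section \ref{sec:rev}. The three lemmas are proved in Sections \ref{sec:tight}--\ref{sec:unique}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
We use the following textbook facts from \cite{DZ}. All spaces are separable and metric.
\begin{enumerate}[(F1)]
\item Suppose $\{\zeta^N\}$ is exponentially tight: for each $L$ there is a compact set $K$ such that $\limsup_NN^{-1}\log\PP(\zeta^N\notin K)\le-L$. Then every subsequence has a further subsequence along which the LDP holds with some rate function (Lemma 4.1.23).
\item The rate function in an LDP is unique. If $\{\zeta^N\}$ satisfies the LDP with rate function $\cli$ and $f$ is continuous, then $\{f(\zeta^N)\}$ satisfies it with rate function $y\mapsto\cli(f^{-1}\{y\})$ (Lemma 4.1.4, Theorem 4.2.1).
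\item If $\zeta^N\in\RR^r$ and $N^{-1}\log\EE e^{Nc\cdot\zeta^N}$ converges to a finite differentiable function of $c\in\RR^r$, then the LDP holds, and the rate function is the Legendre transform of the limit (Theorem 2.3.6). If $\beta$ is a standard Brownian motion in $\RR^r$, then $\{N^{-1/2}\beta\}$ satisfies the LDP on $C([0,T]:\RR^r)$. The rate is $\frac12\int_0^T|\dot w|^2dt$ for absolutely continuous $w$ with $w(0)=0$, and $\infty$ otherwise (Theorem 5.2.3).
\item On Polish spaces, LDPs for two independent sequences give the LDP for the pair, and the rate functions add (Exercises 4.1.10 and 4.2.7). On a countable product, LDPs for the first $r$ coordinates, for every $r$, give the LDP with the supremum of their rate functions (Theorem 4.6.1).
\end{enumerate}

We record the noise through
\[
W^N(t,J)\doteq\frac1N\sum_{i=1}^NJ(i/N)B_i(t),\qquad W^N\doteq\big(W^N(\cdot,e_k)\big)_{k\in\NN}\in\clw\doteq C([0,T])^\NN .
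\]
For $u\in L^2(Q)$ define $w^u\in\clw$ by $w^u_k(t)\doteq\int_0^t\int_Se_ku\,d\theta\,ds$. Let $I_1(w^u)\doteq\frac12\|u\|_2^2$, and let $I_1(w)\doteq\infty$ if $w$ is not of this form.

\begin{lemma}\label{lem:tight}
For every $L<\infty$ there are $l\in\NN$ and compact sets $K\subset\Om^l$, $K'\subset\clw$ such that
\[
\limsup_{N\to\infty}\frac1N\log\PP\big((\mu^N,W^N)\notin K\times K'\big)\le-L .
\]
\end{lemma}

We call $\cli$ a \emph{subsequential rate function} if, along some subsequence, $(\mu^N,W^N)$ satisfies the LDP on $(\Om,d_*)\times\clw$ with rate function $\cli$. The next lemma gives its marginals.

\begin{lemma}\label{lem:marg}
Let $\cli$ be a subsequential rate function.
\begin{enumerate}[(a)]
\item $\inf\{\cli(\mu,w):\mu(0)=\gamma\}=I_0(\gamma)+I_1(w)$ for all $\gamma\in\clm_S$ and $w\in\clw$.
\item $I_0(\mu(t))\le\cli(\mu,w)$ for all $\mu\in\Om$, $w\in\clw$ and $t\in[0,T]$.
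\end{enumerate}
\end{lemma}

The following theorem is the main step.

\begin{thm}\label{thm:char}
If $\cli$ is a subsequential rate function and $\cli(\mu,w^u)<\infty$, then $\mu\in\cls(u)$.
\end{thm}

\begin{lemma}\label{lem:unique}
If $\mu_1,\mu_2\in\cls(u)$ and $\mu_1(0)=\mu_2(0)$, then $\mu_1=\mu_2$.
\end{lemma}

\subsection{Completing the Proof of Theorem \ref{thm:main}}
Let $\cli$ be a subsequential rate function. By Lemma \ref{lem:marg}(a) and Theorem \ref{thm:char}, $\cli(\mu,w)=\infty$ unless $w=w^u$ and $\mu\in\cls(u)$ for some $u$. Suppose now that $\mu\in\cls(u)$. By Theorem \ref{thm:char} and Lemma \ref{lem:unique}, $\cli(\mu',w^u)=\infty$ for every $\mu'\ne\mu$ with $\mu'(0)=\mu(0)$. Hence Lemma \ref{lem:marg}(a) reads
\[
\cli(\mu,w^u)=I_0(\mu(0))+\tfrac12\|u\|_2^2 .
\]
It follows that $\inf_w\cli(\mu,w)=I(\mu)$ for all $\mu\in\Om$. By (F2), $I$ is a rate function on $(\Om,d_*)$ and governs the LDP for $\mu^N$ along the subsequence. By Lemma \ref{lem:tight} and (F1), every subsequence contains one to which this applies. So the whole sequence satisfies the LDP on $(\Om,d_*)$ with rate function $I$.

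We pass to the direct limit topology by the usual inverse contraction argument. Let $F$ be closed and $G$ open in that topology, and take $L$ and $K$ as in Lemma \ref{lem:tight}. The sets $F\cap K$ and $K\setminus G$ are compact in $\Om^l$. Thus $F\cap K$ is $d_*$-closed and $G\cup K^c$ is $d_*$-open, and
\begin{gather*}
\limsup_{N\to\infty}\frac1N\log\PP(\mu^N\in F)\le\max\{-I(F),-L\},\\
\max\Big\{\liminf_{N\to\infty}\frac1N\log\PP(\mu^N\in G),-L\Big\}\ge-I(G\cup K^c)\ge-I(G).
\end{gather*}
Letting $L\to\infty$ gives both bounds. The case $G=\emptyset$ gives $I(K^c)\ge L$. Hence $\{I\le L-1\}$ is a closed subset of $K$, so it is compact in $\Om^l$ and therefore in $\Om$. \qed

\section{Proof of Theorem \ref{thm:char}}\label{sec:char}
\subsection{Three Exponential Estimates}
Let $q(x)\doteq1+|x|+|\phi'(x)|$. By \eqref{eq:ass} we can choose $R_j\uparrow\infty$ with $\int_{|x|>R_j}e^{(j+1)q}d\Phi\le2^{-j}$ for $j\ge1$. The function $U\doteq q\,(1+\sum_j\ind_{\{|x|>R_j\}})$ is finite and lower semicontinuous. It satisfies $U\ge q$, $\lan\Phi,e^U\ran<\infty$, and $q/U\to0$ as $|x|\to\infty$. In particular, for each $\delta>0$ there is $C_\delta<\infty$ with
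\begin{equation}\label{eq:U}
q\le\delta U+C_\delta .
\end{equation}

Define step functions on $Q$ by
\[
x^N(t,\theta)\doteq X^N_i(t)\quad\text{for }\theta\in\big(\tfrac{i-1}N,\tfrac iN\big],\qquad g^N\doteq\phi'(x^N).
\]
For $0<\eps\le1/4$ let $\iota_\eps(\theta)\doteq\eps^{-1}(1-|\theta|/\eps)^+$, where $|\theta|$ is the distance to $0$ in $S$. We write $f_\eps$ for the convolution of $f$ with $\iota_\eps$ in the variable $\theta$. The failure of the relation $g=h'(m)$ will be measured by
\[
\Psi(m,g)\doteq\frac{|g-h'(m)|}{1+|h'(m)|}.
\]
Call a sequence of real random variables $\{Y^N\}$ \emph{tame} if $\limsup_NN^{-1}\log\EE e^{NY^N}\le0$.

\begin{proposition}\label{prop:est}
There are constants $c_\delta>0$, $\delta>0$, such that the following sequences are tame:
\begin{enumerate}[(a)]
\item $\displaystyle\frac1T\int_QU(x^N)-\log\lan\Phi,e^U\ran$;
\item $\displaystyle\frac1N\sum_{i=1}^N\int_0^T\left[\nabla_NJ(t,i/N)\,\phi'(X^N_i(t))-2J(t,i/N)^2\right]dt$, for every $J\in C^1(Q)$;
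\item $\displaystyle\frac{c_\delta}{\eps}\int_Q\left[\Psi(x^N_\eps,g^N_\eps)-\delta U(x^N)\right]$, for every $\delta>0$ and $0<\eps\le1/4$.
\end{enumerate}
\end{proposition}
The proposition is proved in Section \ref{sec:est}.

\subsection{Completing the Proof of Theorem \ref{thm:char}}
Let $L\doteq\cli(\mu,w^u)+1$. By Lemma \ref{lem:marg}(b), every $\mu(t)$ has a density $m(t,\cdot)$, and $\int_Qh(m)\le TL$. We use the jointly measurable version $m(t,\cdot)=\limsup_n\iota_{1/n}*\mu(t)$.

\medskip
\noindent{\em Step 1: Reduction to deterministic paths.} List as $Y^N_1,Y^N_2,\dots$ the sequences in Proposition \ref{prop:est} for which $\delta$ and $\eps$ are rational and $J$ lies in a countable dense subset of $C^1(Q)$. Fix a metric on $\Om\times\clw$ compatible with $d_*$ and the product topology, and let $r\in\NN$. Along the subsequence that defines $\cli$, the event that $(\mu^N,W^N)$ is within $1/r$ of $(\mu,w^u)$ has probability at least $e^{-N(L-1+o(1))}$. By Chebyshev's inequality, the event $\{\max_{j\le r}Y^N_j>L\}$ has probability at most $e^{-N(L-o(1))}$. So for some $N_r>N_{r-1}$ there is a sample point $\omega_r$ that lies in the first event but not the second, and at which the integrated form of \eqref{eq:sde} holds.

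For the rest of this section $N$ runs through $\{N_r\}$, and variables with index $N_r$ are evaluated at $\omega_r$. We then have deterministic paths with
\begin{equation}\label{eq:sel}
(\mu^N,W^N)\to(\mu,w^u),\qquad\limsup_NY^N_j\le L\quad\text{for every }j .
\end{equation}
Applied to (a), this gives $\kappa\doteq\sup_N\int_QU(x^N)<\infty$. By \eqref{eq:U}, $\{x^N\}$ and $\{g^N\}$ are uniformly integrable on $Q$. By the Dunford--Pettis theorem we may pass to a subsequence along which $g^N$ converges weakly in $L^1(Q)$ to some $g$.

\medskip
\noindent{\em Step 2: The identity $g=h'(m)$.} Fix rational $\delta$ and $\eps$. Then $g^N_\eps\to g_\eps$ weakly in $L^1(Q)$. The supremum norm and Lipschitz constant of $\iota_\eps$ are at most $\eps^{-2}$, so
\[
|x^N_\eps(t,\theta)-m_\eps(t,\theta)|\le\eps^{-2}\left[N^{-1}\|x^N(t,\cdot)\|_{L^1(S)}+d_*(\mu^N,\mu)\right].
\]
Thus $x^N_\eps\to m_\eps$ in $L^1(Q)$. The functions $1/(1+|h'|)$ and $h'/(1+|h'|)$ are bounded and continuous, and $\{g^N_\eps\}$ is uniformly integrable. Therefore
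\[
\frac{g^N_\eps-h'(x^N_\eps)}{1+|h'(x^N_\eps)|}\longrightarrow\frac{g_\eps-h'(m_\eps)}{1+|h'(m_\eps)|}\qquad\text{weakly in }L^1(Q).
\]
Weak lower semicontinuity of the norm, and \eqref{eq:sel} applied to (c), give
\[
\int_Q\Psi(m_\eps,g_\eps)\le\delta\kappa+\eps L/c_\delta .
\]
Let $\eps\to0$ along a sequence for which $(m_\eps,g_\eps)\to(m,g)$ almost everywhere, and then let $\delta\to0$. By Fatou's lemma $\int_Q\Psi(m,g)=0$, so $g=h'(m)$ almost everywhere.

\medskip
\noindent{\em Step 3: Regularity.} Applying \eqref{eq:sel} to (b) gives
\[
\int_Qg\,\partial_\theta J\le L+2\|J\|_2^2,
\]
first for $J$ in the dense subset and then for all $J\in C^1(Q)$. The left side is thus a linear functional of $J$ that is bounded for $\|\cdot\|_2$. By the Riesz theorem, $\partial_\theta g\in L^2(Q)$. For almost every $t$ we then have $g(t,\cdot)\in H^1(S)$. Such a function is bounded, so $m(t,\cdot)=\rho'(g(t,\cdot))\in H^1(S)$ as well. Hence $\mu\in\tilde\Om$.

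\medskip
\noindent{\em Step 4: The equation.} For a trigonometric polynomial $J$, summation by parts in \eqref{eq:sde} gives
\[
\lan\mu^N(t)-\mu^N(0),J\ran=\frac1{2N}\sum_{i=1}^N\int_0^t\Delta_NJ(i/N)\,\phi'(X^N_i(s))\,ds+W^N(t,\nabla_NJ).
\]
Since $\Delta_NJ\to J''$ uniformly, the first term on the right tends to $\frac12\int_0^t\int_SJ''g$. Since $\nabla_NJ\to J'$ within the span of finitely many $e_k$, the second tends to $\int_0^t\int_SJ'u$. This proves \eqref{eq:pde} for trigonometric polynomials, and approximation in $C^2(S)$ extends it to all smooth $J$. \qed

\section{Time Reversal}\label{sec:rev}
Fix $N$ and write $X=X^N$. Define $V(x)\doteq\sum_i\phi(x_i)$, the matrix $\sigma$ by $(\sigma v)_i\doteq N(v_i-v_{i+1})$, and $a\doteq\sigma\sigma^{\mathsf T}$. Then \eqref{eq:sde} reads
\begin{equation}\label{eq:vec}
dX=-\tfrac12a\nabla V(X)\,dt+\sigma\,dB .
\end{equation}
The reversed process $\hat X(t)\doteq X(T-t)$ has the same law as $X$. To recall why, consider the $\sigma$-finite law of $y=y(0)+\sigma B$ with $y(0)$ distributed according to Lebesgue measure, which is invariant under time reversal. By Girsanov's theorem, localized at exit times from balls, and It\^o's formula, the law of $X$ has with respect to it the density
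\[
\exp\Big\{-\tfrac12V(y(0))-\tfrac12V(y(T))+\int_0^T\Big[\tfrac14\operatorname{tr}(a\nabla^2V)-\tfrac18|\sigma^{\mathsf T}\nabla V|^2\Big](y(t))\,dt\Big\}.
\]
This density is also invariant under time reversal.

For a vector field $\xi$ on $\RR^N$ let
\[
\dv\xi\doteq\sum_{i=1}^N\left[\partial_i\xi_i-\phi'(x_i)\xi_i\right].
\]

\begin{lemma}\label{lem:rev}
\begin{enumerate}[(a)]
\item Let $f\in C^2(\RR^N)$ and $M(t)\doteq\int_0^t\nabla f(X)\cdot\sigma\,dB$. There is a process $\hat M$ with the same law as $M$ such that
\[
f(X(t))-f(X(0))=\tfrac12\big[M(t)+\hat M(T-t)-\hat M(T)\big],\qquad0\le t\le T .
\]
\item For every $v\in C^1([0,T]\times\RR^N:\RR^N)$,
\[
\EE\exp\int_0^T\left[\dv(\sigma v)-2|v|^2\right](t,X(t))\,dt\le1 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $\alpha\in C^1([0,T]\times\RR^N:\RR^N)$ let $M(t)\doteq\int_0^t\alpha(s,X(s))\cdot\sigma\,dB(s)$. By \eqref{eq:vec}, $\sigma B$ is an adapted functional of $X$. We may therefore apply the same construction to $\hat X$ and $\alpha(T-\cdot,\cdot)$. This gives a local martingale $\hat M$ in the filtration of $\hat X$, and
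\[
\lan M\ran_T=\lan\hat M\ran_T=\int_0^T|\sigma^{\mathsf T}\alpha(t,X(t))|^2dt .
\]
The Stratonovich integral $\Sigma(t)\doteq\int_0^t\alpha\circ dX$ is the limit in probability, over partitions of $[0,t]$, of
\[
\sum_j\tfrac12\left[\alpha(t_j,X(t_j))+\alpha(t_{j+1},X(t_{j+1}))\right]\cdot\left[X(t_{j+1})-X(t_j)\right].
\]
A first order expansion of $\alpha$ identifies this limit as $\int_0^t\alpha\cdot dX+\frac12\int_0^t\operatorname{div}(a\alpha)\,ds$. The sums change sign when the path is reversed. Using \eqref{eq:vec} for $X$ on $[0,t]$, and for $\hat X$ on $[T-t,T]$, we get
\begin{align*}
\Sigma(t)&=M(t)+\tfrac12\int_0^t\dv(a\alpha)(s,X(s))\,ds,\\
-\Sigma(t)&=\hat M(T)-\hat M(T-t)+\tfrac12\int_0^t\dv(a\alpha)(s,X(s))\,ds .
\end{align*}
For (a), take $\alpha=\nabla f$, so that $\Sigma(t)=f(X(t))-f(X(0))$, and subtract.

For (b), take $\alpha=a^+\sigma v$, where $a^+$ is the pseudo-inverse of $a$. Then $a\alpha=\sigma v$, and $\sigma^{\mathsf T}\alpha$ is the orthogonal projection of $v$ onto the range of $\sigma^{\mathsf T}$, so $|\sigma^{\mathsf T}\alpha|\le|v|$. Adding the two identities at $t=T$ gives $\int_0^T\dv(\sigma v)\,dt=-M(T)-\hat M(T)$. By the Cauchy--Schwarz inequality, the expectation in (b) is at most
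\[
\Big(\EE e^{-2M(T)-2\lan M\ran_T}\Big)^{1/2}\Big(\EE e^{-2\hat M(T)-2\lan\hat M\ran_T}\Big)^{1/2}.
\]
Both factors are at most $1$, since exponential local martingales are supermartingales.
\end{proof}

\section{Proof of Proposition \ref{prop:est}}\label{sec:est}
Call $(\psi,\chi)$ a \emph{test pair} if $\psi,\chi\in C_c^2(\RR)$ and $|\psi|,|\chi|\le1$. Then $A\psi,A\chi\in C_c^1(\RR)$, so the function $D_{\psi,\chi}$ of \eqref{eq:D} is bounded and weakly continuous on probability measures. Part (c) of the proposition rests on two lemmas. The first bounds $\Psi$ by finitely many of the $D_{\psi,\chi}^2$, and the second shows that these are small along the dynamics.

\subsection{A Criterion for Local Equilibrium}
\begin{lemma}\label{lem:static}
For every $\delta>0$ there are $\kappa_\delta\in(0,\infty)$ and test pairs $(\psi_j,\chi_j)$, $1\le j\le r$, such that
\[
\Psi\big(\lan\nu,x\ran,\lan\nu,\phi'\ran\big)\le\delta\lan\nu,U\ran+\frac{\kappa_\delta}{r}\sum_{j=1}^rD_{\psi_j,\chi_j}(\nu)^2
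\]
for every probability measure $\nu$ on $\RR$ with $\lan\nu,U\ran<\infty$.
\end{lemma}

\begin{proof}
Denote the left side by $\Psi(\nu)$. We first show that $\Psi(\nu)=0$ if $D_{\psi,\chi}(\nu)=0$ for all test pairs. Choose $\chi$ with $\lan\nu,\chi\ran>0$ and put $\lambda\doteq-\lan\nu,A\chi\ran/\lan\nu,\chi\ran$. Then $\lan\nu,A\psi+\lambda\psi\ran=0$ for all $\psi\in C_c^2(\RR)$. Taking $\psi=e^{\phi-\lambda x}f$ gives
\[
\int_\RR f'(x)\,e^{\phi(x)-\lambda x}\,\nu(dx)=0\qquad\text{for all }f\in C_c^\infty(\RR).
\]
So $e^{\phi-\lambda x}\nu$ is a multiple of Lebesgue measure. Thus $\nu=\Phi_\lambda$, and $\Psi(\nu)=0$ by \eqref{eq:tilt}.

Next, \eqref{eq:U} gives $\Psi(\nu)\le\lan\nu,q\ran\le\frac\delta2\lan\nu,U\ran+C_{\delta/2}$. Hence $\Psi(\nu)\le\delta\lan\nu,U\ran$ outside the set
\[
\clk\doteq\{\nu:\lan\nu,U\ran\le2C_{\delta/2}/\delta\}.
\]
This set is weakly compact, because $U$ is lower semicontinuous and $U\ge|x|$. Since $q/U\to0$ at infinity, $x$ and $\phi'$ are uniformly integrable over $\clk$, so $\Psi$ is continuous on $\clk$.

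As $U\ge1$, it remains to treat the compact set $\clk\cap\{\Psi\ge\delta\}$. By the first paragraph it is covered by the open sets $\{D_{\psi,\chi}\ne0\}$. Take a finite subcover. The corresponding sum $\sum_jD_{\psi_j,\chi_j}^2$ is bounded away from zero on this compact set, while $\Psi$ is bounded there. So any large enough $\kappa_\delta$ works.
\end{proof}

\subsection{The Estimate on a Macroscopic Block}
The empirical distribution of the charges near $\theta$ is
\[
\nu^{N,\eps}_{t,\theta}\doteq\sum_{i=1}^Np_i\,\delta_{X^N_i(t)},\qquad p_i\doteq\int_{(i-1)/N}^{i/N}\iota_\eps(\theta-\theta')\,d\theta' .
\]
Note that $\lan\nu^{N,\eps}_{t,\theta},f\ran=(f(x^N))_\eps(t,\theta)$ for every function $f$.

\begin{lemma}\label{lem:block}
For every test pair there is $\kappa<\infty$ such that, for all $0<\eps\le1/4$, $N\ge1/\eps$ and $\theta\in S$,
\[
\EE\exp\Big\{\frac{N}{32\eps}\int_0^TD_{\psi,\chi}(\nu^{N,\eps}_{t,\theta})^2\,dt\Big\}\le e^{\kappa T/\eps^2}.
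\]
\end{lemma}

\begin{proof}
We have $\sum_ip_i=1$ and $0\le p_i\le1/(\eps N)$. After a cyclic relabelling of the sites, $p_i=0$ for $i>n$, where $n\le2\eps N+2\le4\eps N\le N$. For $x\in\RR^N$ write $\bar f\doteq\sum_ip_if(x_i)$, and set
\[
D(x)\doteq\overline{A\psi}\;\bar\chi-\bar\psi\;\overline{A\chi},\qquad
\eta_i(x)\doteq p_i\left[\psi(x_i)\bar\chi-\chi(x_i)\bar\psi\right].
\]
Both are $C^1$ functions of $x$, and $D(X^N(t))=D_{\psi,\chi}(\nu^{N,\eps}_{t,\theta})$. Differentiation gives
\[
\dv\eta=D+\sum_ip_i^2\,(\psi\chi'-\chi\psi')(x_i).
\]
Moreover $D$ is bounded, $|\eta_i|\le2p_i$, and $|\partial_iD|$ is at most a constant times $p_i$. Since $\sum_ip_i^2\le1/(\eps N)$, there is a $\kappa$ depending only on $\psi,\chi$ and $\phi$ such that
\begin{equation}\label{eq:key}
\dv(D\eta)=D\dv\eta+\eta\cdot\nabla D\ge D^2-\frac{\kappa}{\eps N}.
\end{equation}

Put $s\doteq N/(16\eps)$ and $v_i\doteq-\frac sND\sum_{j<i}\eta_j$ for $1\le i\le N$. Because $\sum_i\eta_i=0$, we have $\sigma v=sD\eta$, and $v_i=0$ for $i>n$. Because also $\sum_i|\eta_i|\le2$, the partial sums of $\eta$ lie in $[-1,1]$. Therefore
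\[
2|v|^2\le2n\,\frac{s^2}{N^2}D^2\le\frac{8\eps s^2}{N}D^2=\frac s2D^2 .
\]
Together with \eqref{eq:key}, this yields
\[
\dv(\sigma v)-2|v|^2\ge\frac s2D^2-\frac{s\kappa}{\eps N}\ge\frac N{32\eps}D^2-\frac\kappa{\eps^2}.
\]
Now apply Lemma \ref{lem:rev}(b).
\end{proof}

\subsection{Completing the Proof of Proposition \ref{prop:est}}
For (a), Jensen's inequality in $t$ and stationarity give $\EE\exp\{\frac NT\int_QU(x^N)\}\le\lan\Phi,e^U\ran^N$.

For (b), apply Lemma \ref{lem:rev}(b) with $v_i(t)=J(t,(i-1)/N)$, for which $(\sigma v)_i=-\nabla_NJ(t,i/N)$.

For (c), put $c_\delta\doteq1/(32\kappa_\delta)$. Apply Lemma \ref{lem:static} to $\nu^{N,\eps}_{t,\theta}$ and integrate over $Q$. Convolution preserves the integral of $U(x^N)$, so
\[
\frac{Nc_\delta}\eps\int_Q\left[\Psi(x^N_\eps,g^N_\eps)-\delta U(x^N)\right]
\le\frac1r\sum_{j=1}^r\int_S\Big\{\frac N{32\eps}\int_0^TD_{\psi_j,\chi_j}(\nu^{N,\eps}_{t,\theta})^2\,dt\Big\}\,d\theta .
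\]
By Jensen's inequality for the average over $(j,\theta)$ and Lemma \ref{lem:block}, the exponential of the right side has bounded expectation as $N\to\infty$. \qed

\section{Exponential Tightness of $(\mu^N,W^N)$}\label{sec:tight}
\begin{proof}[Proof of Lemma \ref{lem:tight}]
Apply Lemma \ref{lem:rev}(a) to $f(x)\doteq\exp\sum_i(1+x_i^2)^{1/2}$. We have $|\sigma^{\mathsf T}\nabla f|^2\le4N^3f^2$. By stationarity and \eqref{eq:ass}, $\EE f(X^N(t))^2=b^{2N}$ for some constant $b<\infty$. Doob's inequality gives $\EE\sup_t|M(t)|\le4T^{1/2}N^{3/2}b^N$, and the same holds for $\hat M$. Since $f(X^N(t))\ge\exp(N\|\mu^N(t)\|_{TV})$,
\[
\PP(\mu^N\notin\Om^l)\le e^{-Nl}\,\EE\sup_{0\le t\le T}f(X^N(t))\le\big(1+6T^{1/2}N^{3/2}\big)b^Ne^{-Nl}.
\]
Choose $l\ge L+\log b$.

Next apply Lemma \ref{lem:rev}(a) to $f(x)\doteq N^{-1}\sum_ie_k(i/N)x_i$. Now $M=W^N(\cdot,\nabla_Ne_k)$. Thus $M$, $\hat M$ and $W^N(\cdot,e_k)$ are Brownian motions with variance parameter at most $(2+\|e_k'\|_\infty^2)/N$. Let $[y]\doteq\sup_{s\ne t}|y(t)-y(s)|/|t-s|^{1/3}$. By Fernique's theorem, a standard Brownian motion $\beta$ on $[0,T]$ satisfies $\PP([\beta]>z)\le2e^{-cz^2}$ for some $c>0$ and all $z>0$. Hence there are $z_k<\infty$ such that
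\[
\PP\Big(\max\big\{[\lan\mu^N(\cdot),e_k\ran],\,[W^N(\cdot,e_k)]\big\}>z_k\Big)\le2^{-k}e^{-LN}\qquad\text{for all }k,N .
\]
The required bound therefore holds for
\begin{align*}
K&\doteq\{\mu\in\Om^l:[\lan\mu(\cdot),e_k\ran]\le z_k\text{ for all }k\},\\
K'&\doteq\{w\in\clw:w_k(0)=0\text{ and }[w_k]\le z_k\text{ for all }k\}.
\end{align*}
Both sets are compact by the Arzel\`a--Ascoli theorem. For $K$, note that on the compact space $\clm_S^l$ the metric $\sum_k2^{-k}|\lan\gamma-\gamma',e_k\ran|$ induces the weak topology, and so is uniformly equivalent to $d_{BL}$.
\end{proof}

\section{Proof of Lemma \ref{lem:marg}}\label{sec:marg}
For $\gamma\in\clm_S$ let $\mathcal F\gamma\doteq(\lan\gamma,e_k\ran)_k\in\RR^\NN$. The map $\mathcal F$ is injective and $d_{BL}$-continuous. For a trigonometric polynomial $J$,
\[
\frac1N\log\EE e^{N\lan\mu^N(t),J\ran}=\frac1N\sum_{i=1}^N\rho(J(i/N))\longrightarrow\int_S\rho(J)\,d\theta,
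\]
and the limit is differentiable in the coefficients of $J$. By (F3) and (F4), $\mathcal F\mu^N(t)$ satisfies an LDP on $\RR^\NN$ whose rate at $\mathcal F\gamma$ is
\begin{equation}\label{eq:dual}
\sup_J\Big\{\lan\gamma,J\ran-\int_S\rho(J)\,d\theta\Big\}.
\end{equation}
Every bounded Borel function is a bounded limit of trigonometric polynomials almost everywhere for $|\gamma|+d\theta$, so the supremum may be taken over bounded Borel $J$. If $\gamma$ has no density, multiples of the indicator of a suitable Lebesgue null set show that \eqref{eq:dual} is infinite. If $\gamma=m\,d\theta$, then \eqref{eq:dual} is at most $\int_Sh(m)\,d\theta$ by the definition of $h$, and $J=h'(m)\ind_{\{|m|\le n\}}$ with $n\to\infty$ gives equality. So \eqref{eq:dual} equals $I_0(\gamma)$.

For fixed $r$ and large $N$, the functions $e_1,\dots,e_r$ are orthonormal for $N^{-1}\sum_i\delta_{i/N}$. Then $N^{1/2}(W^N(\cdot,e_k))_{k\le r}$ is a standard Brownian motion. By (F3), (F4) and Parseval's identity, $W^N$ satisfies the LDP with rate function $I_1$. It is independent of $\mu^N(0)$, so $(\mathcal F\mu^N(0),W^N)$ satisfies an LDP whose rate at $(\mathcal F\gamma,w)$ is $I_0(\gamma)+I_1(w)$.

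Parts (a) and (b) now follow from (F2), applied to the maps $(\mu,w)\mapsto(\mathcal F\mu(0),w)$ and $(\mu,w)\mapsto\mathcal F\mu(t)$ respectively. \qed

\section{Uniqueness of Solutions to (\ref{eq:pde})}\label{sec:unique}
\begin{proof}[Proof of Lemma \ref{lem:unique}]
Let $m_1,m_2$ be the densities and $f\doteq h'(m_1)-h'(m_2)$. By \eqref{eq:class}, $y(t)\doteq\frac12\int_0^t\partial_\theta f(s,\cdot)\,ds$ is an absolutely continuous path in $L^2(S)$. Subtracting the two equations \eqref{eq:pde} gives $\lan\mu_1(t)-\mu_2(t),J\ran=-\int_SJ'y(t)\,d\theta$, that is, $\partial_\theta y(t)=m_1(t,\cdot)-m_2(t,\cdot)\in L^1(S)$. For almost every $s$, both $y(s)$ and $f(s,\cdot)$ are absolutely continuous on $S$. Integrating by parts and using that $h'$ is increasing,
\[
\|y(t)\|_{L^2(S)}^2=\int_0^t\!\int_Sy\,\partial_\theta f\,d\theta\,ds
=-\int_0^t\!\int_S(m_1-m_2)\big(h'(m_1)-h'(m_2)\big)\,d\theta\,ds\le0 .
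\]
Hence $y(t)=0$ and $\mu_1(t)=\mu_2(t)$ for every $t$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BBP} S.~Banerjee, A.~Budhiraja and M.~Perlmutter. Large deviations from the hydrodynamic limit for a system with nearest neighbor interactions. arXiv:1803.09344, 2018 (our references follow this version). Published as: A new approach to large deviations for the Ginzburg-Landau model. \emph{Electron. J. Probab.} 25, no.~26, 1--51, 2020.

\bibitem{Cha} S.~Chatterjee. Stein's method for concentration inequalities. \emph{Probab. Theory Related Fields} 138, 305--321, 2007.

\bibitem{DZ} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}, second edition. Springer, 1998.

\bibitem{DV} M.~D.~Donsker and S.~R.~S.~Varadhan. Large deviations from a hydrodynamic scaling limit. \emph{Comm. Pure Appl. Math.} 42, 243--270, 1989.

\bibitem{Fathi} M.~Fathi. A gradient flow approach to large deviations for diffusion processes. arXiv:1405.3910, 2014.

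\bibitem{GOVW} N.~Grunewald, F.~Otto, C.~Villani and M.~G.~Westdickenberg. A two-scale approach to logarithmic Sobolev inequalities and the hydrodynamic limit. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 45, 302--351, 2009.

\bibitem{GPV} M.~Z.~Guo, G.~C.~Papanicolaou and S.~R.~S.~Varadhan. Nonlinear diffusion limit for a system with nearest neighbor interactions. \emph{Comm. Math. Phys.} 118, 31--59, 1988.

\bibitem{KOV} C.~Kipnis, S.~Olla and S.~R.~S.~Varadhan. Hydrodynamics and large deviation for simple exclusion processes. \emph{Comm. Pure Appl. Math.} 42, 115--137, 1989.

\bibitem{LZ} T.~J.~Lyons and W.~A.~Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} 157--158, 249--271, 1988.

\bibitem{Puh} A.~Puhalskii. \emph{Large Deviations and Idempotent Probability}. Chapman \& Hall/CRC, 2001.

\bibitem{SDHR} C.~Stein, P.~Diaconis, S.~Holmes and G.~Reinert. Use of exchangeable pairs in the analysis of simulations. In \emph{Stein's Method: Expository Lectures and Applications}, IMS Lecture Notes Monogr. Ser. 46, 2004.

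\bibitem{YS} S.~Yasodharan and R.~Sundaresan. Large deviations of mean-field interacting particle systems in a fast varying environment. arXiv:2008.06855, 2020.

\bibitem{Yau} H.-T.~Yau. Relative entropy and hydrodynamics of Ginzburg-Landau models. \emph{Lett. Math. Phys.} 22, 63--80, 1991.
\end{thebibliography}
\end{document}
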